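\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathcal C_x}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Lipschitz continuity of the cut time for globally hyperbolic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof that the cut time of a point in a globally hyperbolic spacetime is Lipschitz continuous near every future causal vector whose geodesic reaches its cut point. The Lipschitz constant stays bounded up to the null cone. This contains a recent theorem of Metsch, in which the constant is allowed to blow up there. The proof writes the cut time locally as a minimum of smooth functions obtained from broken geodesics. It needs no regularity of the focalization time, and it shows that the cut time is even semiconcave. The same properties of the focalization time follow as a by-product.
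\end{abstract}

\tableofcontents

\section{Introduction}

The cut locus of a point records where the geodesics issuing from it stop being optimal, and the cut time records when this happens. On a complete Riemannian manifold, the cut time is locally Lipschitz wherever it is finite. This is due to Itoh and Tanaka \cite{IT} and to Li and Nirenberg \cite{LN}. A simpler proof was later given by Castelpietra and Rifford \cite{CR}; see also \cite[Appendix B]{FGR}.

For globally hyperbolic spacetimes, the continuity properties of the cut time are classical \cite{BEE}. Metsch \cite{Me} recently adapted the method of \cite{IT} and obtained a Lipschitz estimate in timelike directions, with a constant that may grow like $|v|_g^{-2}$ near the null cone. Whether this growth actually occurs was left open.

The proofs in \cite{IT,CR,FGR,Me} have a common architecture. One first shows that the focalization time is Lipschitz, which takes care of conjugate cut points. At the other cut points there are two optimal geodesics, and the first variation formula gives a bound that degenerates as they merge. Further estimates are then needed to make this bound uniform near conjugate points. In \cite{Me}, one also has to compare hyperbolic with Euclidean distances, and this is where the factor $|v|_g^{-2}$ arises.

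We replace these steps by one application of the implicit function theorem. Given a geodesic, we follow a second geodesic of the same speed and then return to the first along a short geodesic segment. A smooth function $G$ tells whether this detour gains length. If $r$ measures the difference of the two initial velocities, the Gauss lemma shows that $G=r^2H$ with $H$ smooth. The function $H$ has a simple zero in time whenever the two geodesics meet. This remains true at $r=0$, where meeting means conjugacy, and it remains true for null geodesics. Thus there is no degenerating bound to control.

Several ingredients have precedents. Touching the cut time from above by implicitly defined functions is the strategy of \cite{CR,FGR}. Cutting a corner with a short geodesic is classical, and its infinitesimal version, a broken Jacobi field, is used for the focalization time in \cite{IT} and \cite[Theorem 3.3]{Me}. The division by $r^2$ parallels the treatment of the inscribed radius of a Euclidean hypersurface by Andrews, Langford and McCoy \cite{ALM}, who extend a two-point quotient to the blown-up diagonal. Brendle \cite{Br} uses that quotient to prove semiconvexity of the reciprocal of the inscribed radius away from focal points. Finally, semiconcavity of the cut time was obtained in \cite{FRV} for Riemannian surfaces under a convexity assumption on the tangent focal locus.

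\subsection{Setting and results}

Let $(M,g)$ be a smooth globally hyperbolic spacetime of dimension $n\geq2$, let $d$ be its time separation function, and fix $x\in M$. We write $\Cx\subseteq T_xM$ for the closed future causal cone and put $|v|_g:=\sqrt{|g(v,v)|}$. For $v\in T_xM$, let $c_v(t):=\exp_x(tv)$, defined on its maximal interval.

\begin{definition}[Cut time and focalization time]
The \emph{cut time} and the \emph{focalization time} are the functions $\rho,\lambda:\Cx\to(0,\infty]$ given by
\begin{align*}
\rho(v)&:=\sup\{t\geq0\mid d(x,c_v(t))=t|v|_g\},\\
\lambda(v)&:=\inf\{t>0\mid c_v(t)\text{ is conjugate to $x$ along $c_v$}\},
\end{align*}
where $t$ ranges over the domain of $c_v$. The points $c_v(\rho(v))$, whenever defined, form the \emph{cut locus} of $x$. Those with $v$ null form the \emph{null cut locus}.
\end{definition}

Let $|\cdot|$ be a Euclidean norm on $T_xM$. A function $f$ on a convex subset of $T_xM$ is \emph{semiconcave} if $f-C|\cdot|^2$ is concave for some constant $C$.

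\begin{theorem}[Lipschitz continuity of the cut time]\label{thm:cut}
Let $v_*\in\Cx$ be such that $\rho(v_*)$ is finite and lies in the domain of $c_{v_*}$. Then there are an open ball $U$ around $v_*$ and $C>0$ such that $\rho$ is finite on $U\cap\Cx$ and
\[
|\rho(v)-\rho(w)|\leq C|v-w|\qquad\text{for all }v,w\in U\cap\Cx .
\]
Moreover, $\rho$ is semiconcave on $U\cap\Cx$.
\end{theorem}

Since $|\cdot|_g$ is bounded on $U$, it follows that, for any norm $|\cdot|_x$ on $T_xM$ and a suitable constant $C'$,
\[
|\rho(v)-\rho(w)|\leq\frac{C'|v-w|_x}{\min\{|v|_g^2,|w|_g^2\}}
\qquad\text{for all }v,w\in U\cap\operatorname{int}(\Cx).
\]
This is the main result of \cite{Me}, Theorem 1.4 there. We also recover Proposition 1.2 and Corollary 1.6 of that paper without their assumption $\rho(v_*)<\lambda(v_*)$.

\begin{corollary}[Hausdorff dimension of the cut locus]
The Hausdorff dimension of the cut locus of $x$ is at most $n-1$, and that of the null cut locus is at most $n-2$.
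\end{corollary}

\begin{proof}
By homogeneity, the cut locus is the image of the map $v\mapsto c_v(\rho(v))$, defined on a subset of the sphere $\{|v|=1\}$. This map is locally Lipschitz by Theorem \ref{thm:cut}. The sphere has dimension $n-1$, and its null vectors form a submanifold of dimension $n-2$.
\end{proof}

The first bound is \cite[Corollary 1.5]{Me}. Our construction also gives the next result. Its Lipschitz part is \cite[Theorem 1.3]{Me}, and the semiconcavity is mentioned there without proof.

\begin{theorem}[Lipschitz continuity of the focalization time]\label{thm:foc}
The set $\lambda^{-1}(\R)$ is relatively open in $\Cx$, and $\lambda$ is locally Lipschitz and locally semiconcave on it.
\end{theorem}

Section \ref{sec:pre} lists the textbook facts on which we rely. Theorem \ref{thm:cut} is proved in Section \ref{sec:cut} and Theorem \ref{thm:foc} in Section \ref{sec:foc}.

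\section{Preliminaries}\label{sec:pre}

The signature of $g=\ip{\cdot}{\cdot}$ is $(-,+,\dots,+)$, and a dot denotes the (covariant) derivative along a curve. We fix an orthonormal basis of $T_xM$ whose first vector is future directed timelike. We write $v=(v^0,\bar v)\in\R\times\R^{n-1}$ and take $|\cdot|$ to be the Euclidean norm in these coordinates.

Besides the Gauss lemma, the reverse Cauchy--Schwarz inequality and elementary properties of Jacobi fields, the proof of Theorem \ref{thm:cut} uses the following three facts.

\medskip\noindent
\textbf{(A) Causality} \cite[Chapter 14]{ON}. There are no closed causal curves, the sets $J^+(p)\cap J^-(q)$ are compact, and no future inextendible causal geodesic stays in a compact set. The function $d$ is finite and continuous. By the reverse triangle inequality, for $v\in\Cx$ and $t>0$,
\begin{equation}\label{eq:beaten}
d(x,c_v(t))>t|v|_g\quad\Longrightarrow\quad\rho(v)\leq t .
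\end{equation}

\noindent
\textbf{(B) Cut points} \cite[Theorems 9.12 and 9.15]{BEE}. Let $v\in\Cx$, and suppose that $t=\rho(v)$ lies in the domain of $c_v$. Then $c_v(t)$ is conjugate to $x$ along $c_v$, or there is $u\in\Cx\setminus\{0,v\}$ with $|u|_g=|v|_g$ and $c_u(t)=c_v(t)$.

\medskip\noindent
\textbf{(C) Convex neighbourhoods} \cite[Chapters 5 and 10]{ON}. Every point has an open neighbourhood $V$ such that, for $p,q\in V$ and $a<t$, there is exactly one geodesic $\gamma:[a,t]\to V$ from $p$ to $q$. It depends smoothly on $(p,q,t)$, and a Jacobi field along it is determined by its values at $a$ and $t$. For fixed $a$, the first variation of the energy $E(p,q,t):=(t-a)\ip{\dot\gamma}{\dot\gamma}$ is
\begin{equation}\label{eq:first}
\delta E=2\ip{\dot\gamma(t)}{\delta q}-2\ip{\dot\gamma(a)}{\delta p}-\ip{\dot\gamma}{\dot\gamma}\,\delta t .
\end{equation}
The last term arises because $E$ is proportional to $(t-a)^{-1}$ when $p$ and $q$ are fixed.

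\section{Lipschitz continuity of the cut time}\label{sec:cut}

We begin by parametrizing the geodesics that have the same speed as $c_v$. For $v\in T_xM$ with $v^0>0$, $r\in\R$ and $\theta\in S^{n-2}\subseteq\R^{n-1}$, set
\[
u=u(v,r,\theta):=\Big(\sqrt{|\bar v+r\theta|^2-\ip vv}\,,\ \bar v+r\theta\Big).
\]
We consider $u$ only on the open set where the radicand is positive. There it is smooth, also when $v$ crosses the null cone. It satisfies $\ip uu=\ip vv$, and $u=v$ exactly when $r=0$. The Gauss lemma gives
\begin{equation}\label{eq:gauss}
\ip{\partial_rc_u(s)}{\dot c_u(s)}=s\ip{\partial_ru}{u}=0 .
\end{equation}
Let $J:=\partial_r|_{r=0}\,c_u$. This is the Jacobi field along $c_v$ with $J(0)=0$ and $\dot J(0)=(\bar v\cdot\theta/v^0,\theta)\neq0$.

\begin{definition}[Ties]
Let $v\in\Cx\setminus\{0\}$ and $t>0$, and suppose that $c_v$ and $c_u$ are defined on $[0,t]$. We call $(v,r,\theta,t)$ a \emph{tie} if
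\[
r\neq0\ \text{ and }\ c_u(t)=c_v(t),\qquad\text{or}\qquad r=0\ \text{ and }\ J(t)=0 .
\]
\end{definition}

Let $v\in\Cx\setminus\{0\}$. Every nonzero vector in $\Cx$ with the same $g$-norm as $v$ has the form $u(v,r,\theta)$. A nontrivial Jacobi field along $c_v$ that vanishes at $0$ and at some $t>0$ has its initial derivative in $v^\perp$, so it is a multiple of $J$ for some $\theta$. Hence (B) yields:
\begin{equation}\label{eq:tie}
\text{if $c_v(\rho(v))$ is defined, then $(v,r,\theta,\rho(v))$ is a tie for some $r,\theta$.}
\end{equation}

We first deduce the theorem from two lemmas, which are proved in the rest of the section.

\begin{lemma}[Compactness of ties]\label{lem:compact}
Let $v_*\in\Cx\setminus\{0\}$, and let $c_{v_*}$ be defined on $[0,T]$. Every sequence of ties $(v_k,r_k,\theta_k,t_k)$ with $v_k\to v_*$ and $t_k\leq T$ has a subsequence converging to a tie.
\end{lemma}

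\begin{lemma}[Smooth upper barriers]\label{lem:barrier}
Let $(v_*,r_*,\theta_*,t_*)$ be a tie. There is a smooth function $\tau$ on an open neighbourhood $W$ of $(v_*,r_*,\theta_*)$ in $T_xM\times\R\times S^{n-2}$ such that
\begin{enumerate}[(i)]
\item $t=\tau(v,r,\theta)$ for every tie $(v,r,\theta,t)$ sufficiently close to the given one;
\item $\rho(v)\leq\tau(v,r,\theta)$ for all $(v,r,\theta)\in W$ with $v\in\Cx$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:cut}]
Note that $v_*\neq0$, since $\rho(0)=\infty$. Choose $T>\rho(v_*)$ in the domain of $c_{v_*}$. Then $d(x,c_{v_*}(T))>T|v_*|_g$. By continuity and \eqref{eq:beaten}, for all $w\in\Cx$ near $v_*$ the geodesic $c_w$ is defined on $[0,T]$ and $\rho(w)\leq T$.

We claim that there are a ball $U$ around $v_*$ and $C>0$ such that each $w\in U\cap\Cx$ admits a smooth function $\tau_w:U\to\R$ with
\begin{equation}\label{eq:support}
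\tau_w(w)=\rho(w),\qquad \tau_w\geq\rho\ \text{ on }U\cap\Cx,\qquad \|\tau_w\|_{C^2(U)}\leq C .
\end{equation}
The theorem follows, because $\rho=\min_w\tau_w$ on $U\cap\Cx$ is then a minimum of uniformly Lipschitz and uniformly semiconcave functions.

Suppose that the claim is false. Then for each $k$ it fails with $U=B_{1/k}(v_*)$ and $C=k$ at some point $w_k$. For large $k$, choose a tie $(w_k,r_k,\theta_k,\rho(w_k))$ by \eqref{eq:tie}. Along a subsequence, these converge to a tie by Lemma \ref{lem:compact}. Let $\tau:W\to\R$ be the function that Lemma \ref{lem:barrier} associates with the limit. For large $k$, the set $B_{1/k}(v_*)\times\{(r_k,\theta_k)\}$ lies in a fixed compact subset of $W$. Therefore $\tau_{w_k}:=\tau(\cdot,r_k,\theta_k)$ satisfies \eqref{eq:support} for large $k$, a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{lem:compact}}

\begin{proof}
Put $u_k:=u(v_k,r_k,\theta_k)$. After passing to a subsequence, $t_k\to t_*$, $\theta_k\to\theta_*$ and $e_k:=u_k/|u_k|\to e\in\Cx$. The points $c_{u_k}(t_k)=c_{v_k}(t_k)$ converge to $y:=c_{v_*}(t_*)$. Fix $y'\in I^+(y)$. For large $k$, the segments $c_{u_k}([0,t_k])$ lie in the compact set $D:=J^+(x)\cap J^-(y')$. By (A), $c_e(b)\notin D$ for some $b>0$. Hence $c_{e_k}(b)\notin D$ for large $k$, which forces $t_k|u_k|<b$. Along a further subsequence, $t_ku_k$ thus converges to a vector $\xi\in[0,b]\,e$. This vector lies in the domain of $\exp_x$, and $\exp_x(\xi)=y$.

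As there are no closed causal curves, $\xi=0$ if and only if $t_*=0$. In that case both $t_ku_k$ and $t_kv_k$ would tend to $0$. This is impossible for ties, since $\exp_x$ is a diffeomorphism near $0$. So $t_*>0$ and $u_k\to\xi/t_*\neq0$. Consequently $r_k=(\bar u_k-\bar v_k)\cdot\theta_k$ converges to some $r_*$, and $u(v_*,r_*,\theta_*)=\xi/t_*$.

In a chart around $y$, the quotient $(c_u(t)-c_v(t))/r$, extended by $J(t)$ at $r=0$, is continuous in $(v,r,\theta,t)$. It vanishes along the sequence and hence at the limit, which is therefore a tie.
\end{proof}

\subsection{Proof of Lemma \ref{lem:barrier}}\label{sec:barrier}

\begin{proof}
Put $u_*:=u(v_*,r_*,\theta_*)$. Let $V$ be a neighbourhood of $c_{u_*}(t_*)=c_{v_*}(t_*)$ as in (C), and fix $a\in(0,t_*)$ with $c_{u_*}([a,t_*])\subseteq V$. We let $(v,r,\theta,t)$ vary in a small product neighbourhood of the given tie, on which $t>a$, $c_u([a,t])\subseteq V$ and $c_v(t)\in V$. If $r_*\neq0$, we also require $r\neq0$ there.

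Let $\gamma:[a,t]\to V$ be the geodesic from $c_u(a)$ to $c_v(t)$, and define the smooth function
\[
G(v,r,\theta,t):=(t-a)\big(\ip vv-\ip{\dot\gamma}{\dot\gamma}\big).
\]
By the uniqueness in (C),
\begin{equation}\label{eq:same}
\gamma=c_u|_{[a,t]}\quad\text{whenever $c_u(t)=c_v(t)$, in particular whenever $r=0$.}
\end{equation}

\medskip\noindent
\emph{Step 1: If $v\in\Cx$ and $G>0$, then $\rho(v)\leq t$.}
At the given tie, $\dot\gamma(a)=\dot c_{u_*}(a)$ has negative scalar product with a fixed future directed timelike vector field. We may assume that this holds on the whole neighbourhood. If $v\in\Cx$ and $G>0$, then $\gamma$ is therefore future directed timelike with $|\dot\gamma|_g>|v|_g$. Following $c_u|_{[0,a]}$ and then $\gamma$, we find
\[
d(x,c_v(t))\geq a|u|_g+(t-a)|\dot\gamma|_g>t|v|_g ,
\]
and \eqref{eq:beaten} applies.

\medskip\noindent
\emph{Step 2: $G=r^2H$ with $H$ smooth.}
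We have $G=(t-a)\ip vv-E(c_u(a),c_v(t),t)$. Thus \eqref{eq:first}, \eqref{eq:gauss} and $\ip vv=\ip{\dot c_v}{\dot c_v}$ give
\begin{align}
\partial_rG&=2\ip{\dot\gamma(a)-\dot c_u(a)}{\partial_rc_u(a)},\label{eq:Gr}\\
\partial_tG&=\ip{\dot\gamma(t)-\dot c_v(t)}{\dot\gamma(t)-\dot c_v(t)}.\label{eq:Gt}
\end{align}
By \eqref{eq:same}, both $G$ and $\partial_rG$ vanish identically on $\{r=0\}$. Taylor's formula with integral remainder shows that $H:=G/r^2$ extends smoothly to $r=0$.

To compute the extension, let $K:=\partial_r|_{r=0}\,\gamma$. This is the Jacobi field along $c_v|_{[a,t]}$ with $K(a)=J(a)$ and $K(t)=0$. At $r=0$, the vectors $\dot\gamma(a)-\dot c_u(a)$ and $\dot\gamma(t)-\dot c_v(t)$ vanish, and their covariant $r$-derivatives are $\dot K(a)-\dot J(a)$ and $\dot K(t)$. Dividing \eqref{eq:Gr} by $2r$ and \eqref{eq:Gt} by $r^2$, and letting $r\to0$, we obtain
\begin{equation}\label{eq:H0}
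H=\ip{\dot K(a)-\dot J(a)}{J(a)},\qquad \partial_tH=\ip{\dot K(t)}{\dot K(t)}\qquad\text{at }r=0 .
\end{equation}

\medskip\noindent
\emph{Step 3: At every tie in the neighbourhood, $H=0$ and $\partial_tH>0$.}
Suppose first that $r\neq0$. Then $\gamma=c_u|_{[a,t]}$ by \eqref{eq:same}, so $G=0$, and \eqref{eq:Gt} becomes
\[
\partial_tG=-2\big(\ip{\dot c_u(t)}{\dot c_v(t)}+|u|_g|v|_g\big).
\]
By the reverse Cauchy--Schwarz inequality, this is positive unless $\dot c_u(t)=\mu\dot c_v(t)$ for some $\mu>0$. In that case $c_u(t-s)=c_v(t-\mu s)$ for $s\in[0,t]$, and so $c_v((1-\mu)t)=x$. Since there are no closed causal curves, $\mu=1$. Thus $u=v$, contrary to $r\neq0$.

Now suppose that $r=0$. Then $J$ and $K$ agree at $a$ and at $t$, so $K=J$ on $[a,t]$. By \eqref{eq:H0}, $H=0$ and $\partial_tH=\ip{\dot J(t)}{\dot J(t)}$. Differentiating \eqref{eq:gauss} in $s$ shows that $\dot J(t)$ is orthogonal to the nonzero causal vector $\dot c_v(t)$. Hence $\partial_tH>0$ unless $\dot J(t)=\mu\dot c_v(t)$ for some $\mu\in\R$. In that case $J(s)=\mu(s-t)\dot c_v(s)$, and $J(0)=0$ gives $\mu=0$. Thus $J\equiv0$, contrary to $\dot J(0)\neq0$.

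\medskip\noindent
\emph{Step 4: Conclusion.}
By Step 3 and the implicit function theorem, there are an open neighbourhood $W$ of $(v_*,r_*,\theta_*)$, an interval $(t_-,t_+)\ni t_*$ and a smooth function $\tau:W\to(t_-,t_+)$ such that
\begin{equation}\label{eq:sign}
H(v,r,\theta,t)\ \text{ has the same sign as }\ t-\tau(v,r,\theta)\quad\text{on }W\times(t_-,t_+).
\end{equation}
Since $H$ vanishes at ties, (i) holds. Let $(v,r,\theta)\in W$ with $v\in\Cx$. If $r\neq0$, then $G>0$ for all $t\in(\tau(v,r,\theta),t_+)$, and Step 1 gives (ii). The case $r=0$ follows by letting $r\to0$ with $v$ and $\theta$ fixed.
\end{proof}

\section{Lipschitz continuity of the focalization time}\label{sec:foc}

For $r=0$, the same barriers also bound $\lambda$. To see this we need one more classical fact \cite[Theorem 10.22]{BEE}. If $v$ is timelike and $c_v$ has no point conjugate to $x$ in $(0,t]$, then the index form satisfies
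\begin{equation}\label{eq:index}
I(X,X):=-\int_0^t\Big(\ip{\dot X}{\dot X}-\ip{R(X,\dot c_v)\dot c_v}{X}\Big)\,ds\leq0
\end{equation}
for every continuous, piecewise smooth field $X\perp\dot c_v$ with $X(0)=X(t)=0$. Here the sign of $R$ is such that the Jacobi equation reads $\ddot X+R(X,\dot c_v)\dot c_v=0$.

The critical set of $\exp_x$ is closed in the domain of $\exp_x$ and does not contain $0$. Hence, if $\lambda(v)<\infty$, the infimum defining $\lambda(v)$ is attained, and $(v,0,\theta,\lambda(v))$ is a tie for some $\theta$.

\begin{lemma}[Barriers for the focalization time]\label{lem:foc}
If $r_*=0$, the function $\tau$ constructed in Section \ref{sec:barrier} satisfies $\lambda(v)\leq\tau(v,0,\theta)$ for all $(v,0,\theta)\in W$ with $v\in\Cx$.
\end{lemma}

\begin{proof}
Let $t\in(\tau(v,0,\theta),t_+)$. It suffices to show that $\lambda(v)\leq t$.

Suppose that $v$ is timelike, and let $X$ equal $J$ on $[0,a]$ and $K$ on $[a,t]$. We have $J\perp\dot c_v$ by \eqref{eq:gauss}. Also $K\perp\dot c_v$, because the affine function $\ip{K}{\dot c_v}$ vanishes at $a$ and $t$. Integration by parts, \eqref{eq:H0} and \eqref{eq:sign} give
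\[
I(X,X)=\ip{\dot K(a)-\dot J(a)}{J(a)}=H(v,0,\theta,t)>0 .
\]
By \eqref{eq:index}, $\lambda(v)\leq t$.

If $v$ is null, take timelike vectors $v_j\to v$. By the first case, $\lambda(v_j)\leq t$ for large $j$. A subsequence of the critical points $\lambda(v_j)v_j$ of $\exp_x$ converges to $sv$ for some $s\in[0,t]$. Since $c_v$ is defined on $[0,t]$, the limit is again a critical point, and so $\lambda(v)\leq t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:foc}]
Let $\lambda(v_*)<\infty$, and choose $T>\lambda(v_*)$ in the domain of $c_{v_*}$. Lemma \ref{lem:foc}, applied to a tie $(v_*,0,\theta_*,\lambda(v_*))$, shows that $\lambda\leq T$ near $v_*$ in $\Cx$. In particular, $\lambda^{-1}(\R)$ is relatively open. The proof of \eqref{eq:support} now applies with $\lambda$ in place of $\rho$: one takes ties of the form $(w_k,0,\theta_k,\lambda(w_k))$ and uses Lemma \ref{lem:foc} instead of Lemma \ref{lem:barrier}(ii). Hence $\lambda$ is Lipschitz and semiconcave near $v_*$.
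\end{proof}

\end{document}
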